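\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tri}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\begin{document}

\title{Completing the classification of almost bipartite\\
$Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang and Terwilliger classified the almost bipartite $Q$-polynomial
distance-regular graphs of diameter $d \ge 3$,
up to a two-parameter family of intersection arrays with $d = 3$.
We prove that no graph belongs to this family.
Hence the $(2d+1)$-gon, the folded $(2d+1)$-cube and the Odd graph $O_{d+1}$
are the only examples.
Divisibility conditions first reduce the family to a single parameter.
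For the remaining arrays, a vanishing Krein parameter
relates two triple intersection numbers,
and this forces an integer matrix
to have a rational eigenvalue that is not an integer.
\end{abstract}

\section{Introduction}\label{sec:int}

The classification of $Q$-polynomial distance-regular graphs
is one of the central problems of algebraic combinatorics.
A natural case to consider is that of the {\em almost bipartite} graphs,
also called {\em generalized odd graphs},
in which the shortest odd cycle has the largest possible length $2d+1$,
where $d$ is the diameter.

Caughman, MacLean and Terwilliger~\cite{cmt05} described the Terwilliger algebra
of an almost bipartite $Q$-polynomial distance-regular graph.
Lang and Terwilliger~\cite{lt07} then showed that for $d \ge 4$
such a graph is a polygon, a folded cube or an Odd graph.
For $d = 3$ they were left with one more possibility, namely
\begin{equation}\label{eqn:lt}
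\begin{gathered}
k = 1 + (\beta^2-1)\big(\beta(\beta+2) - (\beta+1)\mu\big), \qquad c_2 = \mu, \\
c_3 = -(\beta+1)\big(\beta^2+\beta-1-(\beta+1)\mu\big),
\end{gathered}
\end{equation}
with integers $\beta \le -3$ and $\mu \ge 1$.
Whether any such graph exists has been an open problem since,
see also the survey of Van Dam, Koolen and Tanaka~\cite{dkt16}.
Miklavi\v{c}~\cite{m25} excluded the case $\mu = 1$
when he classified the $Q$-polynomial distance-regular graphs of girth $6$.

Here we exclude all values of $\beta$ and $\mu$,
which completes the classification (Theorem~\ref{thm:main}).
As a consequence, every nonbipartite $Q$-polynomial distance-regular graph
without triangles and pentagons is known (Corollary~\ref{cor:girth}).

The main idea comes from Vidali~\cite{v18},
who, following Coolsaet and Juri\v{s}i\'{c}~\cite{cj08},
rules out intersection arrays by turning vanishing Krein parameters
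into equations for triple intersection numbers
and then appealing to integrality.
We first show in Section~\ref{sec:two}
that $\mu$ must equal $\beta^2+\beta-1$.
In Section~\ref{sec:one} we apply the Krein condition to this subfamily.
It does not determine the individual triple intersection numbers,
so we arrange them into matrices,
and it is an eigenvalue of these matrices that fails to be integral.
No step requires a computer.

\section{Preliminaries}\label{sec:pre}

Our notation follows Brouwer, Cohen and Neumaier~\cite{bcn89}.
Let $\G$ be a distance-regular graph with $n$ vertices, diameter $d$,
distance function $\partial$
and intersection array $\{b_0, \dots, b_{d-1}; c_1, \dots, c_d\}$.
We write $k = b_0$, $\mu = c_2$ and $a_i = k - b_i - c_i$,
with $c_0 = b_d = 0$.
The set $\G_i(x)$ of vertices at distance $i$ from $x$
has size $k_i = b_0 \cdots b_{i-1}/(c_1 \cdots c_i)$,
and $\G(x)$ stands for $\G_1(x)$.
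The graph is almost bipartite if $a_i = 0$ for $i < d$ and $a_d > 0$.
The {\em Odd graph} $O_{d+1}$ is the disjointness graph
on the $d$-subsets of a $(2d+1)$-set,
and a {\em folded cube} arises from a hypercube by identifying antipodal vertices.

Let $A_i$ be the distance-$i$ matrix of $\G$, let $A = A_1$,
and let $J$ and $\mathbf{1}$ be the all-ones matrix and vector.
The matrix $A$ has $d+1$ distinct eigenvalues $\theta_0 = k, \theta_1, \dots, \theta_d$.
We denote the orthogonal projections onto its eigenspaces
by $E_0 = J/n, E_1, \dots, E_d$.
The {\em Krein parameters} are given by
$E_i \circ E_j = n^{-1} \sum_l q^l_{ij} E_l$,
where $\circ$ is the entrywise product.
The graph is {\em $Q$-polynomial} if the eigenvalues can be ordered so that
$q^l_{1j}$ is zero for $|j-l| > 1$ and nonzero for $|j-l| = 1$.

The {\em triple intersection numbers} of vertices $x, y, z$ are
\[
[i\ j\ l] = \tri{x & y & z}{i & j & l} = |\G_i(x) \cap \G_j(y) \cap \G_l(z)| .
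\]
The entry $(E_i)_{xw}$ depends only on $\partial(x,w)$,
so the conclusion of the next theorem is a linear equation in these numbers.

\begin{theorem}[{\cite[Thm.~2.3.2]{bcn89}, \cite[Thm.~3]{cj08}}]\label{thm:krein}
If $q^l_{ij} = 0$, then all vertices $x, y, z$ satisfy
$\sum_w (E_i)_{xw} (E_j)_{yw} (E_l)_{zw} = 0$.
\end{theorem}

We use the result of Lang and Terwilliger in the following form.

\begin{theorem}[{\cite[Thm.~1.1 and the remarks after it]{lt07}}]\label{thm:lt}
Let $d \ge 3$.
The $(2d+1)$-gon, the folded $(2d+1)$-cube and $O_{d+1}$
are almost bipartite $Q$-polynomial distance-regular graphs of diameter $d$.
Any other such graph has $d = 3$
and satisfies \eqref{eqn:lt} for an integer $\beta \le -3$.
\end{theorem}

\section{A two-parameter family of almost bipartite graphs}\label{sec:two}

Let $\G$ be an almost bipartite distance-regular graph of diameter $3$
that satisfies \eqref{eqn:lt} for an integer $\beta \le -3$. Put
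\[
b = -\beta \ge 3, \qquad h = b^2-b-1, \qquad \theta = h + (b-1)\mu .
\]
Then $k = (b^2-1)\theta - bh$, and the intersection array of $\G$ is
\begin{equation}\label{eqn:two}
\{(b^2-1)\theta - bh,\ (b^2-1)(\theta-b+1),\ h(h+b\mu);\ 1,\ \mu,\ (b-1)\theta\} .
\end{equation}
Observe that $h$ is odd, that $h \equiv -1 \pmod{b(b-1)}$,
and that $\theta \equiv -1 \pmod{b-1}$.
Our aim in this section is to prove that $\mu = h$.
We read off the spectral data from the matrix
\[
G = b(b-1)I - (b-1)A + A_2 .
\]

\begin{lemma}\label{lem:spec}
The eigenvalues of $\G$ are
$\theta_0 = k$, $\theta_1 = h - b\theta$, $\theta_2 = \theta$ and $\theta_3 = -h$.
We have $G = g_0 E_0 + g_1 E_1$ with $g_0, g_1 > 0$, and $q^3_{11} = 0$.
The multiplicity of $\theta_1$ is
\begin{equation}\label{eqn:mult}
m = \frac{(b^2-1)\,k\,(k-\theta)}{\theta\,(b\theta-2h)} .
\end{equation}
\end{lemma}

\begin{proof}
From $A^2 = kI + \mu A_2$ and $AA_2 = (k-1)A + c_3 A_3$ we get
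\[
\mu G = (A - \theta I)(A + hI), \qquad (A - \theta_1 I)\,G = c_3 J .
\]
This gives the eigenvalues, and it shows that $G = g_0E_0 + g_1E_1$ with
\[
\mu g_0 = (k-\theta)(k+h) > 0, \qquad
\mu g_1 = (\theta-\theta_1)(b\theta-2h) > 0, \qquad
c_3 n = (k-\theta_1) g_0 .
\]
Comparing entries yields $G \circ G = G + b(b-1)(A+hI)$.
Thus $(G \circ G)E_3 = 0$, and so $q^3_{11} = 0$.
Finally, $\tr G = b(b-1)n = g_0 + m g_1$, whence
\[
m = \frac{g_0}{g_1} \cdot \frac{b(k-\theta_1) - \theta}{\theta} .
\]
Since $k+h = (b-1)(\theta-\theta_1)$ and $b\theta_1 + \theta = -k$,
this is \eqref{eqn:mult}.
\end{proof}

Let $r = \gcd(h, \mu)$. As $h$ is coprime to $b-1$, also $r = \gcd(h,\theta)$.
Write
\[
\theta = rs, \qquad h = rt, \qquad \mu = ru, \qquad Z = bs - 2t .
\]
Then $s = t + (b-1)u$ and $Z > 0$.
The integers $s$, $t$ and $b-1$ are pairwise coprime, and $t$ is odd.

\begin{lemma}\label{lem:div}
The integer $s$ divides $b(b+1)$.
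\end{lemma}

\begin{proof}
Put $K = k/r = (b^2-1)s - bt$.
By \eqref{eqn:mult} and \eqref{eqn:two},
\begin{align}
m s Z &= (b^2-1)K(K-s), \label{eqn:m} \\
k_3 \mu s &= K \cdot (b+1)(\theta-b+1)\,h\,(h+b\mu). \label{eqn:k3}
\end{align}
Reducing \eqref{eqn:m} modulo $s$ shows that $s$ divides $(b^2-1)b^2t^2$,
and hence $b^2(b+1)$.
It remains to consider a prime $p$ dividing both $s$ and $b$.
The four factors after $K$ in \eqref{eqn:k3} are $\pm 1$ modulo $p$.
Therefore the largest power of $p$ that divides $s$ also divides $K$.
It then divides $bt$, and so it divides $b$.
\end{proof}

We may now define positive integers $s' = b(b+1)/s$ and $e = us'$.
They satisfy
\begin{equation}\label{eqn:e}
\begin{aligned}
ts' &= b(b+1) - (b-1)e, &\qquad Zs' &= b(b+1)(b-2) + 2(b-1)e, \\
\mu &= \frac{he}{ts'}, & Zr &= (b-2)h + b(b-1)\mu .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:delta}
There is an integer $\delta$ such that
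\begin{equation}\label{eqn:delta}
\delta Z = 2(b-2)(2b+1-e) - 4\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y = (b+1)(b^2-2)(b^2-4)/Z$.
Substituting $2K = bZ + (b^2-2)s$ into \eqref{eqn:m} gives
\begin{equation}\label{eqn:4m}
4m = b(b-1)s'Z + 2b(b^2-1)(b^2-3) + (b-1)sY .
\end{equation}
So both $(b-1)sY$ and $ZY$ are integers.
We have $Z \equiv -t \pmod{b-1}$ and $\gcd(Z,s) = \gcd(2,s)$.
If $s$ is odd, then $Z$ is coprime to $(b-1)s$.
If $s$ is even, then so is $b$;
in this case $Z/2$ is odd and coprime to $(b-1)s$, and $(Z/2)Y$ is an integer.
In both cases it follows that $Y$ is an integer.

We next find $Y$ modulo $b-1$ and modulo $b$,
using that $rt \equiv -1$ for both moduli.
Modulo $b-1$ we have $-tY \equiv ZY \equiv 6$ and $ts' \equiv 2$.
Thus $Y \equiv 6r$ and $s' \equiv -2r$.
For the modulus $b$, consider
\[
2tY = bsY - (b+1)(b^4 - 6b^2 + 8) .
\]
If $b$ is odd, this gives $tY \equiv -4 \pmod b$.
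If $b$ is even, then $sY$ is even by \eqref{eqn:4m},
and halving the equation gives the same congruence.
Hence $Y \equiv 4r \pmod b$.

These congruences show that
\[
Y = b(b-2)s' + 4r + b(b-1)\delta
\]
for some integer $\delta$.
We multiply by $Z$ and insert the values of $Zs'$ and $Zr$ from \eqref{eqn:e}.
Because
\[
(b+1)(b^2-2)(b^2-4) - b^2(b+1)(b-2)^2 - 4(b-2)h = 2b(b-1)(b-2)(2b+1),
\]
the result is $b(b-1)$ times the equation \eqref{eqn:delta}.
\end{proof}

\begin{theorem}\label{thm:mu}
If a distance-regular graph has intersection array \eqref{eqn:two}
for an integer $b \ge 3$, then $\mu = h$.
\end{theorem}

\begin{proof}
Since $ts' = (b-1)(b+2-e) + 2$ is positive, we have $e \le b+2$.
If $e = b+1$, then $\mu = h$ by \eqref{eqn:e}.
We rule out the other values of $e$.

If $e = b+2$, then $ts' = 2$, so $t = 1$ and $s' = 2$.
Thus $b+2 = 2u$ is even, and $b \ge 4$.
Now \eqref{eqn:e} gives $2Z = b^3+b^2-4$ and $2\mu = h(b+2)$,
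and \eqref{eqn:delta} becomes
\[
\delta = -4 + \frac{4b^2}{b^3+b^2-4} .
\]
For $b \ge 4$ this lies strictly between $-4$ and $-3$, which is impossible.

If $e = b$, then $\mu = h/2$, which is not an integer.

Finally, let $e \le b-1$. Then $ts' \ge 3b-1$, so $\mu < h/3$ and
\[
\delta Z > 2(b^2-4) - \tfrac43 h = \tfrac23 (b^2+2b-10) > 0 .
\]
On the other hand,
\[
u\delta \cdot Zs' = e \cdot \delta Z < 2(b-2)\,e\,(2b+1-e) \le 2(b-2)b(b+1) < 2Zs' .
\]
Therefore $u = \delta = 1$, and $s = t+b-1$ has the same parity as $b$.
If $b$ is odd, then $Z$ is odd, while the right side of \eqref{eqn:delta} is even.
If $b$ is even, then $Z \equiv 2 \pmod 4$,
while the right side of \eqref{eqn:delta} is divisible by $4$.
Either way we have a contradiction.
\end{proof}

\section{A one-parameter family of almost bipartite graphs}\label{sec:one}

We keep the notation of Section~\ref{sec:two}.
By Theorem~\ref{thm:mu}, we have $\mu = h$ and $\theta = bh$,
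so the intersection array of $\G$ is
\begin{equation}\label{eqn:one}
\{b(b^2-2)h,\ b(b^2-2)h - 1,\ (b+1)h^2;\ 1,\ h,\ b(b-1)h\},
\end{equation}
with $c_3 = h^2+h$ and $a_3 = bh^2$.
Here $k_2$, $k_3$ and $m = b(b^2-1)(b^2-3)$ are integers for every $b$,
so a different argument is needed.
The first member of the family is $\{105, 104, 100; 1, 5, 30\}$,
with $9570$ vertices and spectrum $105^1\, 15^{2639}\, (-5)^{6786}\, (-40)^{144}$.

We start with the equation coming from $q^3_{11} = 0$.
It is an instance of Terwilliger's balanced set condition~\cite{t95},
and we derive it directly from Theorem~\ref{thm:krein}.

\begin{lemma}\label{lem:triple}
Let $x, y, z$ be vertices of $\G$
with $\partial(x,y) = \partial(x,z) = 3$ and $\partial(y,z) = 2$. Then
\[
\tri{x & y & z}{1 & 2 & 2} + (b-1) \tri{x & y & z}{2 & 1 & 1} = \theta .
\]
\end{lemma}

\begin{proof}
For the moment let $z$ be any vertex.
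Let $D$ be the diagonal matrix with $D_{ww} = G_{zw}$,
and put $M = (A - \theta I)DG$.
As $q^3_{00} = q^3_{01} = q^3_{11} = 0$,
Theorem~\ref{thm:krein} gives $E_3DG = 0$.
Since also $\theta = \theta_2$, we obtain
\[
M = \sum_{i,j \in \{0,1\}} (\theta_i - \theta)\, g_j\, E_i D E_j .
\]
So $M - M^\top$ is a multiple of $E_0DE_1 - E_1DE_0$,
with a coefficient independent of $z$.
The $(y,x)$-entry of $E_0DE_1$ is $(G_{zx} - g_0/n)/n$.
Hence $M_{yx} - M_{xy} = C(G_{zx} - G_{zy})$ for a constant $C$.
As $G_{xy} = 0$, this reads
\begin{equation}\label{eqn:bal}
\sum_{w \in \G(y)} G_{zw} G_{xw} - \sum_{w \in \G(x)} G_{zw} G_{yw}
= C\,(G_{zx} - G_{zy}) .
\end{equation}
Taking $z = y$ gives $-(b-1)c_3 - c_3 = -b(b-1)C$, so $C = \theta$.

Now take $z$ as in the statement.
A neighbour of $y$ is at distance $2$ or $3$ from $x$,
and at distance $1$ or $3$ from $z$ because $a_2 = 0$.
So the first sum in \eqref{eqn:bal} is $-(b-1)[2\ 1\ 1]$.
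A neighbour of $x$ is at distance $2$ or $3$ from each of $y$ and $z$,
so the second sum is $[1\ 2\ 2]$.
The right side is $-\theta$.
\end{proof}

Fix a vertex $x$, and put
\[
\kappa = b(b-2) = h-b+1, \qquad \lambda = \frac{h^2}{b-1} .
\]
For $y, z \in \G_3(x)$ define the integers
\[
f(y,y) = \kappa, \qquad
f(y,z) = \tri{x & y & z}{2 & 1 & 1} - (b-1) \quad \text{if } \partial(y,z) = 2 .
\]
For $w \in \G_2(x) \cup \G_3(x)$,
let $H_w$ be the symmetric matrix with entries $f(y,z)$,
where $y$ and $z$ range over $\G(w) \cap \G_3(x)$.
All its entries are defined, since $a_1 = 0$.

\begin{lemma}\label{lem:local}
The matrix $H_w$ has constant row sum $\eta_w$,
where $\eta_w = 0$ if $w \in \G_2(x)$ and $\eta_w = -h^2$ if $w \in \G_3(x)$.
Its eigenvalues on $\mathbf{1}^\perp$ lie in the interval $[0, \lambda]$.
\end{lemma}

\begin{proof}
Let $S = \G(w) \cap \G_3(x)$, $T = \G(x) \cap \G_3(w)$
and $\varepsilon = |\G(x) \cap \G(w)|$.
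If $w \in \G_2(x)$, then $|S| = |T| = (b+1)h^2$ and $\varepsilon = h$.
If $w \in \G_3(x)$, then $|S| = |T| = bh^2$ and $\varepsilon = 0$.
Let $N$ be the $S \times T$ submatrix of $A_2$.

Take $y \in S$.
Since $a_2 = 0$, each vertex of $\G(x) \cap \G_2(y)$
is at distance $1$ or $3$ from $w$.
Moreover, $\G(x) \cap \G_2(y)$ contains all $\varepsilon$ common neighbours
of $x$ and $w$.
Hence the rows of $N$ sum to $c_3 - \varepsilon$,
and by interchanging $x$ and $w$, so do the columns.
For the same reason, $(NN^\top)_{yz} = [1\ 2\ 2] - \varepsilon$
for distinct $y, z \in S$.
Together with Lemma~\ref{lem:triple}, this gives
\begin{equation}\label{eqn:NN}
NN^\top = h^2 I - (b-1)H_w + \big(bh - (b-1)^2 - \varepsilon\big) J ;
\end{equation}
on the diagonal, both sides equal $h^2+h-\varepsilon$.
We apply \eqref{eqn:NN} to $\mathbf{1}$ and find that
\[
(b-1)\eta_w =
\begin{cases}
h^2\big(1 + (b^2-1)\kappa - h^2\big) = 0 & \text{if } w \in \G_2(x), \\
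h^2\big(1 + b^2h - b(b-1)^2 - b^2(b-1)^2\big) = -(b-1)h^2 & \text{if } w \in \G_3(x).
\end{cases}
\]

Vertices of $S$ and $T$ are at distance $2$ or $3$ from each other.
So the principal submatrix of $G$ on $S \cup T$ is
\[
\begin{pmatrix} hI + J & N \\ N^\top & hI + J \end{pmatrix},
\]
and it is positive semidefinite by Lemma~\ref{lem:spec}.
Let $v \in \mathbb{R}^S$ be orthogonal to $\mathbf{1}$.
Then $N^\top v$ is also orthogonal to $\mathbf{1}$,
and evaluating the quadratic form at $(hv, -N^\top v)$
shows that $\|N^\top v\|^2 \le h^2\|v\|^2$.
Thus the eigenvalues of $NN^\top$ on $\mathbf{1}^\perp$ lie in $[0,h^2]$,
and \eqref{eqn:NN} gives the claim.
\end{proof}

We now compare these bounds with the traces of $H_w$ and $H_w^2$,
much as Juri\v{s}i\'{c}, Koolen and Terwilliger~\cite{jkt00} do for local graphs.
The trace of a single $H_w^2$ is not known in advance,
but its sum over all $w$ can be computed.

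\begin{theorem}\label{thm:one}
No distance-regular graph has intersection array \eqref{eqn:one}
for an integer $b \ge 3$.
\end{theorem}

\begin{proof}
Let $F_1$ and $F_2$ be the sums of $f(y,z)$ and of $f(y,z)^2$
over all ordered pairs $y, z \in \G_3(x)$ with $\partial(y,z) = 2$.
Such a pair has $h$ common neighbours,
of which $f(y,z) + b-1$ lie in $\G_2(x)$ and the rest lie in $\G_3(x)$.
A vertex of $\G_3(x)$ has $c_3$ neighbours in $\G_2(x)$
and $a_3$ neighbours in $\G_3(x)$.
We add up all entries of $H_w$,
first for $w \in \G_2(x)$ and then for $w \in \G_2(x) \cup \G_3(x)$.
By Lemma~\ref{lem:local},
\[
k_3 c_3 \kappa + F_2 + (b-1)F_1 = 0, \qquad
k_3 k \kappa + hF_1 = -k_3\, bh^4 .
\]
Eliminating $F_1$ gives $hF_2 = k_3\big((b-1)(k\kappa + bh^4) - hc_3\kappa\big)$.
With $w$ ranging over $\G_2(x) \cup \G_3(x)$, we therefore have
\begin{align*}
\sum_w \tr H_w &= k_3 k\kappa, \\
\sum_w \tr H_w^2 &= k_3 k\kappa^2 + hF_2
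 = k_3\big(hk\kappa + (h+1)h^4 - hc_3\kappa\big).
\end{align*}

Let $\Delta_w$ be the sum of $\xi(\lambda - \xi)$
over the eigenvalues $\xi$ of $H_w$ on $\mathbf{1}^\perp$,
counted with multiplicity. That is,
\[
\Delta_w = \lambda(\tr H_w - \eta_w) - (\tr H_w^2 - \eta_w^2) .
\]
Using $\lambda - h = h\kappa/(b-1)$ and $1 - (b-1)h = -b\kappa$, we obtain
\begin{align*}
\frac{1}{k_3} \sum_w \Delta_w
&= k\kappa(\lambda - h) + h^4\Big(\frac{1}{b-1} - h\Big) + hc_3\kappa \\
&= \frac{b\kappa h^2}{b-1}\Big((b^2-2)\kappa - h^2 + (b-1)^2\Big) .
\end{align*}
This is zero, since $h^2 - (b-1)^2 = (h+b-1)(h-b+1) = (b^2-2)\kappa$.
By Lemma~\ref{lem:local}, every term $\xi(\lambda-\xi)$ is nonnegative,
so every term vanishes.

Take $w \in \G_2(x)$.
Then $\eta_w = 0$, and all eigenvalues of $H_w$ belong to $\{0, \lambda\}$.
As $\tr H_w = b_2\kappa > 0$, the eigenvalue $\lambda$ does occur.
A rational eigenvalue of an integer matrix is an integer,
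so $b-1$ divides $h^2$.
But $h^2 \equiv 1 \pmod{b-1}$ and $b \ge 3$, a contradiction.
\end{proof}

\noindent
{\bf Note.}
For $b = 2$, the array \eqref{eqn:one} is $\{4,3,3;1,1,2\}$,
which belongs to $O_4$.
The folded $7$-cube corresponds to $b = 2$
in the case $e = b+2$ of the proof of Theorem~\ref{thm:mu}.

\section{Graphs without triangles and pentagons}\label{sec:main}

We can now state the classification for all diameters $d \ge 3$.

\begin{theorem}\label{thm:main}
An almost bipartite distance-regular graph of diameter $d \ge 3$
is $Q$-polynomial if and only if it is
the $(2d+1)$-gon, the folded $(2d+1)$-cube or the Odd graph $O_{d+1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lt}, the three graphs are $Q$-polynomial,
and any further example has intersection array \eqref{eqn:two}
for an integer $b \ge 3$.
Theorem~\ref{thm:mu} reduces this array to \eqref{eqn:one},
which Theorem~\ref{thm:one} excludes.
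\end{proof}

It is known that the hypothesis only needs to be checked on short cycles.
We include the argument, whose dual form is used in~\cite{lmmst26}.

\begin{corollary}\label{cor:girth}
A $Q$-polynomial distance-regular graph with no cycles of length $3$ or $5$
is bipartite, an odd polygon, a folded cube of odd valency or an Odd graph.
\end{corollary}

\begin{proof}
Suppose that the graph is not bipartite.
Then $d \ge 3$ and $a_0 = a_1 = a_2 = 0$.
For a $Q$-polynomial ordering, write $nE_1 = \sum_i \theta^*_i A_i$;
the numbers $\theta^*_0, \dots, \theta^*_d$ are distinct.
By Terwilliger and Vidunas~\cite[Thm.~5.3]{tv04},
there are scalars $\theta^*_{-1}, \theta^*_{d+1}$
and a polynomial $\varphi$ of degree at most $2$ such that
\[
a_i(\theta^*_i - \theta^*_{i-1})(\theta^*_i - \theta^*_{i+1}) = \varphi(\theta^*_i)
\qquad (0 \le i \le d).
\]
Here $\varphi$ has three distinct roots, so it is zero.
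Hence $a_i = 0$ for all $i < d$.
The graph is thus almost bipartite, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcn89}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier.
{\em Distance-Regular Graphs}.
Springer, Berlin, 1989.

\bibitem{cmt05}
J.~S. Caughman, M.~S. MacLean and P.~Terwilliger.
The Terwilliger algebra of an almost-bipartite $P$- and $Q$-polynomial association scheme.
{\em Discrete Math.}, 292:17--44, 2005.

\bibitem{cj08}
K.~Coolsaet and A.~Juri\v{s}i\'{c}.
Using equality in the Krein conditions to prove nonexistence of certain distance-regular graphs.
{\em J. Combin. Theory Ser. A}, 115:1086--1095, 2008.

\bibitem{dkt16}
E.~R. van Dam, J.~H. Koolen and H.~Tanaka.
Distance-regular graphs.
{\em Electron. J. Combin.}, Dynamic Survey DS22, 2016.

\bibitem{jkt00}
A.~Juri\v{s}i\'{c}, J.~Koolen and P.~Terwilliger.
Tight distance-regular graphs.
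{\em J. Algebraic Combin.}, 12:163--197, 2000.

\bibitem{lt07}
M.~S. Lang and P.~M. Terwilliger.
Almost-bipartite distance-regular graphs with the $Q$-polynomial property.
{\em European J. Combin.}, 28:258--265, 2007. arXiv:math/0508435.

\bibitem{lmmst26}
J.~Lansdown, W.~J. Martin, A.~Munemasa, S.~Suda and H.~Tanaka.
On the spherical design properties of a $P$- and $Q$-polynomial association scheme.
arXiv:2608.27082, 2026.

\bibitem{m25}
\v{S}.~Miklavi\v{c}.
A classification of $Q$-polynomial distance-regular graphs with girth $6$.
{\em Electron. J. Combin.}, 32, 2025. arXiv:2501.12820.

\bibitem{t95}
P.~Terwilliger.
A new inequality for distance-regular graphs.
{\em Discrete Math.}, 137:319--332, 1995.

\bibitem{tv04}
P.~Terwilliger and R.~Vidunas.
Leonard pairs and the Askey--Wilson relations.
{\em J. Algebra Appl.}, 3:411--426, 2004.

\bibitem{v18}
J.~Vidali.
Using symbolic computation to prove nonexistence of distance-regular graphs.
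{\em Electron. J. Combin.}, 25(4):P4.21, 2018. arXiv:1803.10797.

\end{thebibliography}

\end{document}
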